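\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Exact photon propagator for intersecting partially reflective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The electromagnetic field is studied in the presence of any finite number of semitransparent plane mirrors, each normal to a Cartesian axis, with arbitrary positions and degrees of transparency. For one value of the polarizability of the lines where the mirrors cross, the full vector problem is shown to separate. The photon propagator is then a proper-time integral of explicit one-dimensional kernels, valid for corners, guides and closed cavities. For two perpendicular families of mirrors the propagator is obtained in closed form for every polarizability of these lines, including zero, and for three families a convergent series is given. The exact interaction energy with a point charge follows, together with an extension of the image method. In a corner the charge is proved to be attracted by each mirror, whatever the parameters. The known results for one semitransparent plate and for perfectly conducting corners are recovered as limiting cases.
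\end{abstract}

\maketitle

\section{Introduction}

A material surface changes the forces between charges because it changes the way photons travel between them. Once the photon propagator in the presence of the surface is known, the response to external sources and the vacuum fluctuations of the field can both be read from it. Exact propagators are scarce, however, especially for surfaces that are imperfect and have edges.

The propagator for thin perfect conductors goes back to \cite{BRW}, and the electrodynamics of semitransparent $\delta$-function plates was worked out by \textit{Parashar}, \textit{Milton}, \textit{Shajesh} and \textit{Schaden} \cite{Parashar}. In \cite{BB}, \textit{Barone} and \textit{Barone} described one such plate by a gauge invariant term in the lagrangian, and computed the exact propagator and the interaction with a point charge. They went on to solve the case of parallel mirrors, and wrote down the lagrangian for several surfaces in general position \cite{BB2}. Exact results are now available for magnetoelectric and Lorentz-violating variants of the single plate \cite{Oliveira,Borges}, for any number of parallel plates \cite{Abhignan} and for a sphere \cite{sphere}. In all these setups the surfaces do not meet.

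Surfaces that do meet have been treated when they are perfect conductors, as in the wedge (see \cite{Fosco} for a recent account) and in the cavities of product form analyzed by \textit{Costabel} and \textit{Dauge} \cite{CD}. Intersecting semitransparent walls have been studied for scalar fields, with a potential adapted to polar coordinates \cite{MWK} or at weak coupling \cite{SS}. The electromagnetic case is harder, because the mirrors couple to derivatives of the field and mix its components. To our knowledge, no exact photon propagator has been given for semitransparent mirrors that cross.

In this paper we obtain it for mirrors of the type introduced in \cite{BB} that cross at right angles. We first assign a particular polarizability to the lines of intersection, and show that the vector problem then separates, for any number of mirrors in all three directions. Next we change this polarizability to an arbitrary value, zero included, and sum the resulting correction to all orders. The strategy of altering a medium at its corners until it separates has been used for scalar equations, as the starting point of approximations, in waveguide theory \cite{Kumar} and for two-dimensional photonic crystals \cite{Ponomarev}. The tools that make it exact here are also known: tensor products of Hilbert complexes \cite{BL} and the resolvent formula for point interactions \cite{Albeverio}.

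We work in $(1+3)$ dimensions, with metric $(+,-,-,-)$ and Heaviside units. In section (\ref{propagator}) we define the model and find the propagator in the separable case. Section (\ref{junctions}) deals with arbitrary lines of intersection. The energy of a point charge and the force on it are the subject of section (\ref{image}), and section (\ref{final}) contains our conclusions.

\section{The photon propagator for crossing mirrors}
\label{propagator}

Consider three finite, possibly empty, families of mirrors. The $n$-th mirror of the $i$-th family fills the plane $x^{i}=a_{in}$, has normal $S_{i}^{\mu}=\eta^{\mu}_{\ i}$, and has transparency parameter $m_{in}>0$. Two mirrors of different families meet along a straight line, which we call a junction. With $\widetilde F_{\mu\nu}$ the dual field strength, the model is
\begin{equation}
\label{model}
\mathcal L=-\frac14F^{2}-\sum_{i,n}\frac{1}{m_{in}}\bigl(S_{i}^{\mu}\widetilde F_{\mu\nu}\bigr)^{2}\delta(x^{i}-a_{in})+\frac12\sum_{j}\beta_{j}\,(\hat{\bf e}_{j}\cdot{\bf E})^{2}\,\delta_{j}\ .
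\end{equation}
Here $\hat{\bf e}_{j}$ is the unit vector along the junction $j$, and $\delta_{j}$ is the product of the delta functions of its two mirrors. The constant $\beta_{j}\geq0$ is a polarizability per unit length. For $\beta_{j}=0$ the lagrangian is the plain superposition of mirrors proposed in \cite{BB2}, and for a single mirror it is that of \cite{BB}.

Let us set
\begin{equation}
w_{0}=1\ ,\qquad w_{i}(x^{i})=1+\sum_{n}\ell_{in}\,\delta(x^{i}-a_{in})\ ,\qquad \ell_{in}=\frac{2}{m_{in}}\ .
\end{equation}
For plain superposition the coefficient of $(E^{3})^{2}/2$ in (\ref{model}) is $w_{1}+w_{2}-1$, which differs from the product $w_{1}w_{2}$ only on the junctions. We therefore say that a junction between mirrors with parameters $m$ and $m'$ is \textit{matched} if $\beta_{j}$ equals
\begin{equation}
\label{matched}
\bar\beta_{j}=\frac{4}{mm'}\ .
\end{equation}
In the rest of this section all junctions are matched, so that
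\begin{equation}
\epsilon=\textrm{diag}(w_{2}w_{3},\,w_{1}w_{3},\,w_{1}w_{2})\ ,\qquad \mu^{-1}=\textrm{diag}(w_{1},w_{2},w_{3})\ .
\end{equation}
From now on we use imaginary time and write all sums over indices explicitly. The Euclidean action is
\begin{equation}
\label{action}
S=\frac12\sum_{\mu<\nu}\int d^{4}x\ F_{\mu\nu}^{2}\prod_{\lambda\neq\mu,\nu}w_{\lambda}(x^{\lambda})\ .
\end{equation}
Only delta functions of different variables are multiplied, so each weight is an ordinary measure.

To exploit the product form of (\ref{action}), fix one coordinate and omit its label. Define
\begin{equation}
\mathcal H=L^{2}(w\,dx)\ ,\qquad \widetilde{\mathcal H}=L^{2}(dx)\ .
\end{equation}
An element of $\mathcal H$ is a square integrable function together with its values on the mirrors. Let $D:\mathcal H\to\widetilde{\mathcal H}$ be the derivative, acting on continuous functions with square integrable derivative. It is closed and densely defined. Integration by parts shows that its adjoint acts on functions that may jump at the mirrors, as
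\begin{equation}
D^{\dagger}f=-f'\quad(x\neq a_{n})\ ,\qquad (D^{\dagger}f)(a_{n})=-\frac{f(a_{n}^{+})-f(a_{n}^{-})}{\ell_{n}}\ .
\end{equation}
A function annihilated by $D$ or by $D^{\dagger}$ is constant, and hence zero. Consequently the polar decomposition $D=UP$, with $P=(D^{\dagger}D)^{1/2}$, has a \textit{unitary} factor $U:\mathcal H\to\widetilde{\mathcal H}$. We write
\begin{equation}
\label{LL}
L=D^{\dagger}D=P^{2}\ ,\qquad \widetilde L=DD^{\dagger}=UP^{2}U^{\dagger}\ .
\end{equation}
These are, respectively, the operator of diffusion with sticky points \cite{Feller} and that of $\delta'$-interactions \cite{Albeverio}.

Returning to four dimensions, we take $A_{\mu}$ in the tensor product that has $\widetilde{\mathcal H}$ in the slot $\mu$ and $\mathcal H$ in the other three. Then $F_{\mu\nu}=D_{\mu}A_{\nu}-D_{\nu}A_{\mu}$ has $\widetilde{\mathcal H}$ in the slots $\mu$ and $\nu$, and (\ref{action}) is just $\frac12\sum_{\mu<\nu}\|F_{\mu\nu}\|^{2}$. No boundary condition is hidden in this choice. Indeed, any such field of finite action can be approximated, in norm and in action, by first cutting off its spectrum in each slot and then using sums of products of smooth functions of compact support.

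Now set $A_{\mu}=U_{\mu}\alpha_{\mu}$, so that the four components $\alpha_{\mu}$ lie in the same space $\mathcal H_{0}\otimes\mathcal H_{1}\otimes\mathcal H_{2}\otimes\mathcal H_{3}$. Operators acting on different slots commute, whence
\begin{equation}
F_{\mu\nu}=U_{\mu}U_{\nu}\,(P_{\mu}\alpha_{\nu}-P_{\nu}\alpha_{\mu})\ .
\end{equation}
The gauge is fixed by adding
\begin{equation}
\label{gf}
S_{gf}=\frac12\Bigl\|\sum_{\mu}D_{\mu}^{\dagger}A_{\mu}\Bigr\|^{2}=\frac12\Bigl\|\sum_{\mu}P_{\mu}\alpha_{\mu}\Bigr\|^{2}\ ,
\end{equation}
which is the Feynman gauge term away from the mirrors. This is admissible, since under $A_{\mu}\to A_{\mu}+D_{\mu}\chi$ the gauge function changes by $\sum_{\mu}L_{\mu}\chi$, and $\sum_{\mu}L_{\mu}$ has no kernel. In the joint spectral representation of the $P_{\mu}$ these operators are real numbers, and Lagrange's identity gives
\begin{equation}
\label{lagrange}
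2(S+S_{gf})=\sum_{\mu<\nu}\|P_{\mu}\alpha_{\nu}-P_{\nu}\alpha_{\mu}\|^{2}+\Bigl\|\sum_{\mu}P_{\mu}\alpha_{\mu}\Bigr\|^{2}=\sum_{\mu,\lambda}\|P_{\lambda}\alpha_{\mu}\|^{2}\ .
\end{equation}
The components have decoupled. By (\ref{LL}), the kinetic operator of $A_{\mu}$ is the sum of commuting terms $\widetilde L_{\mu}+\sum_{\lambda\neq\mu}L_{\lambda}$. Let $k$ and $\tilde k$ be the kernels of $e^{-tL}$ and $e^{-t\widetilde L}$, taken with respect to $w\,dx$ and $dx$. Inverting the kinetic operator by a proper-time integral, we arrive at the photon propagator,
\begin{equation}
\label{main}
G_{\mu\nu}(x,y)=\delta_{\mu\nu}\int_{0}^{\infty}dt\ \tilde k_{\mu}(t;x^{\mu},y^{\mu})\prod_{\lambda\neq\mu}k_{\lambda}(t;x^{\lambda},y^{\lambda})\ .
\end{equation}
The integral converges at large $t$. To see this, apply $\sup|f|^{2}\leq\|f\|\,\|Df\|$ to functions in the range of $e^{-tL/2}$, which yields $|k|\leq(et)^{-1/2}$, and note that $\tilde k(t;x,x)$ decreases with $t$.

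It remains to find the one-dimensional kernels. The Green function $g$ of $L+\sigma^{2}$ obeys $(-\partial_{x}^{2}+\sigma^{2}w)g=\delta(x-y)$, that is,
\begin{equation}
g(\sigma;x,y)=\frac{e^{-\sigma|x-y|}}{2\sigma}-\sum_{n}\frac{e^{-\sigma|x-a_{n}|}}{2\sigma}\,\sigma^{2}\ell_{n}\,g(\sigma;a_{n},y)\ .
\end{equation}
Placing $x$ on each mirror in turn gives a linear system with matrix
\begin{equation}
M_{nn'}=\frac{m_{n}}{\sigma}\,\delta_{nn'}+e^{-\sigma|a_{n}-a_{n'}|}\ ,
\end{equation}
which is invertible for $\textrm{Re}\,\sigma>0$ because $L\geq0$. The Green function $\tilde g$ of $\widetilde L+\sigma^{2}$ follows from the identity $(\widetilde L+\sigma^{2})^{-1}=\sigma^{-2}[1-D(L+\sigma^{2})^{-1}D^{\dagger}]$. With $v_{n}(x)=e^{-\sigma|x-a_{n}|}$ and $\tilde v_{n}(x)=\textrm{sgn}(x-a_{n})v_{n}(x)$, the results are
\begin{eqnarray}
\label{g}
2\sigma\,g(\sigma;x,y)&=&e^{-\sigma|x-y|}-\sum_{n,n'}v_{n}(x)(M^{-1})_{nn'}v_{n'}(y)\ ,\nonumber\\
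2\sigma\,\tilde g(\sigma;x,y)&=&e^{-\sigma|x-y|}+\sum_{n,n'}\tilde v_{n}(x)(M^{-1})_{nn'}\tilde v_{n'}(y)\ .
\end{eqnarray}
Inverting the Laplace transform in $\sigma^{2}$, we have for any $c>0$
\begin{equation}
\label{k}
k(t;x,y)=\frac{1}{\pi i}\int_{c-i\infty}^{c+i\infty}d\sigma\ \sigma\,e^{t\sigma^{2}}g(\sigma;x,y)\ ,
\end{equation}
and likewise for $\tilde k$. Eqs.~(\ref{main}), (\ref{g}) and (\ref{k}) give the propagator explicitly for every arrangement of the mirrors.

For an empty family, and for the time direction, both kernels are the Gaussian $\phi_{t}(x-y)$, where $\phi_{t}(x)=(4\pi t)^{-1/2}e^{-x^{2}/4t}$. For one mirror at the origin $M^{-1}=\sigma/(m+\sigma)$, and writing $(m+\sigma)^{-1}=\int_{0}^{\infty}ds\,e^{-(m+\sigma)s}$ leads to
\begin{eqnarray}
\label{k1}
k(t;x,y)&=&\phi_{t}(x-y)+\int_{0}^{\infty}ds\ e^{-ms}\phi_{t}'(|x|+|y|+s)\ ,\nonumber\\
\tilde k(t;x,y)&=&\phi_{t}(x-y)-\textrm{sgn}(xy)\int_{0}^{\infty}ds\ e^{-ms}\phi_{t}'(|x|+|y|+s)\ .
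\end{eqnarray}

As a check, take a single mirror at $x^{3}=0$, transform to the parallel momentum $p_{\parallel}$, and put $\sigma=|p_{\parallel}|$ and $h=-e^{-\sigma(|x^{3}|+|y^{3}|)}/[2(m+\sigma)]$. The correction to the free propagator found in \cite{BB} is, in Euclidean form, $h\,(\delta_{\mu\nu}-p_{\mu}p_{\nu}/\sigma^{2})$ for parallel indices. Eq.~(\ref{main}) gives instead $h\,\delta_{\mu\nu}$ for parallel indices and $-\sigma^{-2}\partial_{x^{3}}\partial_{y^{3}}h$ for $\mu=\nu=3$. Contracted with a current $J$, the difference is
\begin{equation}
\frac{1}{\sigma^{2}}\int dx^{3}dy^{3}\ h\,\Bigl[(p_{\parallel}\!\cdot\!J)^{*}(x^{3})\,(p_{\parallel}\!\cdot\!J)(y^{3})-\partial_{3}J_{3}^{*}(x^{3})\,\partial_{3}J_{3}(y^{3})\Bigr]\ ,
\end{equation}
which vanishes when $J$ is conserved. The two propagators thus differ only by the choice of gauge.

\section{The junction correction}
\label{junctions}

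In this section we drop the condition (\ref{matched}), keeping the gauge term (\ref{gf}). Suppose first that the third family is empty, so that the junctions are parallel to the $x^{3}$ axis and sit at points ${\bf r}_{j}$ of the plane ${\bf r}=(x^{1},x^{2})$. Let us Fourier transform in $x^{0}$ and $x^{3}$, with $p=(p_{0}^{2}+p_{3}^{2})^{1/2}>0$. In the matched model $A_{0}$ and $A_{3}$ share the kinetic operator $L_{1}+L_{2}+p^{2}$, whose Green function is
\begin{equation}
\label{Gamma}
\Gamma_{p}({\bf r},{\bf r}')=\int_{0}^{\infty}dt\ e^{-tp^{2}}k_{1}(t;x^{1},y^{1})\,k_{2}(t;x^{2},y^{2})\ ,\qquad {\bf r}'=(y^{1},y^{2})\ .
\end{equation}
Each junction is an atom of the measure $w_{1}w_{2}\,d^{2}{\bf r}$, so the matrix $\gamma_{jj'}=\Gamma_{p}({\bf r}_{j},{\bf r}_{j'})$ is finite, even on its diagonal.

The junction terms involve only $|F_{03}|^{2}=p^{2}|u|^{2}$, where $u=(p_{0}A_{3}-p_{3}A_{0})/p$. Passing from $\bar\beta_{j}$ to $\beta_{j}$ therefore adds to the action of each Fourier mode
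\begin{equation}
-\frac12\sum_{j}\Delta_{j}|u({\bf r}_{j})|^{2}\ ,\qquad \Delta_{j}=p^{2}(\bar\beta_{j}-\beta_{j})\ ,
\end{equation}
and leaves the other three components untouched. The Green function of $u$ then satisfies
\begin{equation}
\Gamma_{p}^{\beta}({\bf r},{\bf r}')=\Gamma_{p}({\bf r},{\bf r}')+\sum_{j}\Gamma_{p}({\bf r},{\bf r}_{j})\,\Delta_{j}\,\Gamma_{p}^{\beta}({\bf r}_{j},{\bf r}')\ .
\end{equation}
Setting ${\bf r}$ on the junctions closes this equation. With $\Delta=\textrm{diag}(\Delta_{j})$, the exact propagator is
\begin{eqnarray}
\label{main2}
G^{\beta}_{\mu\nu}(x,y)&=&G_{\mu\nu}(x,y)+\int\frac{dp_{0}dp_{3}}{(2\pi)^{2}}\,e^{ip\cdot(x-y)}\,\Pi_{\mu\nu}\sum_{j,j'}\Gamma_{p}({\bf r},{\bf r}_{j})\,T_{jj'}\,\Gamma_{p}({\bf r}_{j'},{\bf r}')\ ,\nonumber\\
T&=&(1-\Delta\gamma)^{-1}\Delta\ ,
\end{eqnarray}
where $\Pi_{\mu\nu}=\delta_{\mu\nu}-p_{\mu}p_{\nu}/p^{2}$ for $\mu,\nu\in\{0,3\}$ and $\Pi_{\mu\nu}=0$ otherwise.

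The inverse in (\ref{main2}) exists for all $\beta_{j}\geq0$. Suppose that $c=\Delta\gamma c$, and let $u=\sum_{j}\Gamma_{p}(\cdot,{\bf r}_{j})c_{j}$. Twice the action of this configuration is $c^{\dagger}\gamma c-c^{\dagger}\gamma\Delta\gamma c=0$. The same quantity is a sum of non-negative terms, among them $p^{2}$ times the integrals of $|u|^{2}$ over the plane and along the mirrors. Since $u$ is continuous along the mirrors, it vanishes at the junctions. Hence $\gamma c=0$, and so $c=0$.

The simplest example is the corner, formed by two mirrors at $x^{1}=0$ and $x^{2}=0$ with parameters $m_{1}$ and $m_{2}$. Here $T$ is a number. An integration by parts in (\ref{k1}) gives $k(t;x,0)=m\int_{0}^{\infty}ds\,e^{-ms}\phi_{t}(|x|+s)$, so for $x^{1},x^{2}\geq0$
\begin{equation}
\label{Gamma0}
\Gamma_{p}({\bf r},0)=\frac{m_{1}m_{2}}{2\pi}\int_{0}^{\infty}\!\!\int_{0}^{\infty}ds_{1}ds_{2}\ e^{-m_{1}s_{1}-m_{2}s_{2}}K_{0}(p|{\bf r}+{\bf s}|)\ ,
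\end{equation}
with $K_{0}$ the modified Bessel function. At ${\bf r}=0$ the integral is elementary. Apply Green's identity to $K_{0}(p|{\bf s}|)$ and the exponential, on the quadrant with a small quarter disk removed. Their Laplacians produce the factor $p^{2}-m_{1}^{2}-m_{2}^{2}$. The arc contributes $\pi/2$, and the two sides contribute $-m_{1}\theta_{2}$ and $-m_{2}\theta_{1}$, where
\begin{equation}
\theta_{i}=\int_{0}^{\infty}ds\ e^{-m_{i}s}K_{0}(ps)=\frac{\arccos(m_{i}/p)}{\sqrt{p^{2}-m_{i}^{2}}}\ ,
\end{equation}
continued analytically to $p\leq m_{i}$. Thus
\begin{equation}
\label{gamma}
\gamma=\frac{m_{1}m_{2}}{2\pi}\ \frac{\pi/2-m_{1}\theta_{2}-m_{2}\theta_{1}}{p^{2}-m_{1}^{2}-m_{2}^{2}}\ ,\qquad T=\frac{p^{2}(\bar\beta-\beta)}{1-p^{2}(\bar\beta-\beta)\gamma}\ ,
\end{equation}
and the zero of the first denominator is removable.

We shall also need two bounds. By (\ref{g}), $\gamma$ is the integral of $m_{1}/[2\sigma(m_{1}+\sigma)]$, with $\sigma^{2}=L_{2}+p^{2}\geq p^{2}$, against the spectral measure of $L_{2}$ at the point $x^{2}=0$. That measure has total mass $1/\ell_{2}=m_{2}/2$. Hence, for $0\leq\beta\leq\bar\beta$,
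\begin{equation}
\label{bounds}
\gamma\leq\frac{m_{1}m_{2}}{4p(m_{1}+p)}\ ,\qquad 0\leq T\leq\frac{4p^{2}(m_{1}+p)}{m_{1}^{2}m_{2}}\ .
\end{equation}

When all three families are present the junctions cross one another, and the correction is no longer of finite rank. For $0\leq\beta_{j}\leq\bar\beta_{j}$ it can still be expanded, with no small parameter. Write the quadratic form (\ref{lagrange}) as $Q[A]$, and twice the actual gauge-fixed action as $Q[A]-V[A]$. Here $V$ is the sum over $j$ of $\bar\beta_{j}-\beta_{j}$ times the integral, over time and along the junction, of the squared longitudinal electric field. Since $0\leq V\leq Q$, we have $V[A]=Q(A,XA)$ with an operator $0\leq X\leq1$, self-adjoint in the scalar product $Q$. For a smooth conserved current $J$ of compact support, and $A^{J}=GJ$, the spectral theorem gives
\begin{equation}
\label{series}
JG^{\beta}J=\sup_{A}\Bigl\{2\int d^{4}x\,J\!\cdot\!A-Q[A]+V[A]\Bigr\}=\sum_{n=0}^{\infty}Q(A^{J},X^{n}A^{J})=\sum_{n=0}^{\infty}JG(VG)^{n}J\ .
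\end{equation}
The second equality is monotone convergence of the geometric series for $(1-X)^{-1}$. The supremum is finite because $Q-V$ is at least twice the free Maxwell action. So the series converges, its terms are non-negative, and each is a chain of the known propagators (\ref{main}) joined at the junctions.

\section{The image method}
\label{image}

Let us now place a static charge $q$ at a point ${\bf b}$ off the mirrors. Its potential is $q$ times the integral of $G_{00}$ over time, which removes the factor $\tilde k_{0}$ from (\ref{main}). After subtracting the free self energy, the interaction energy for matched junctions is
\begin{equation}
\label{energy}
E_{int}=\frac{q^{2}}{2}\int_{0}^{\infty}dt\ \Bigl[\,\prod_{i=1}^{3}k_{i}(t;b^{i},b^{i})-(4\pi t)^{-3/2}\Bigr]\ .
\end{equation}
This holds for any number of mirrors. For instance, inside a closed cavity with equal walls at $x^{i}=\pm a/2$, each factor is given by (\ref{k}) with
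\begin{equation}
2\sigma\,g(\sigma;x,x)=1-\frac{2\zeta\,[\cosh(2\sigma x)-\zeta]}{1-\zeta^{2}}\ ,\qquad \zeta=\frac{\sigma e^{-\sigma a}}{m+\sigma}\ .
\end{equation}

Take one mirror on each coordinate plane, and ${\bf b}=(R_{1},R_{2},R_{3})$ with $R_{i}>0$. For $x>0$, Eq.~(\ref{k1}) says that $k_{i}(t;x,R_{i})$ is the convolution of $\phi_{t}$ with
\begin{equation}
\varrho_{i}(x)=\delta(x-R_{i})-\delta(x+R_{i})+m_{i}\,e^{m_{i}(x+R_{i})}\,\Theta(-x-R_{i})\ ,
\end{equation}
where $\Theta$ is the step function. The integral over $t$ of three Gaussians is the Coulomb kernel. Therefore, in the octant of the charge, the potential is that of the density $q\,\varrho_{1}(x^{1})\varrho_{2}(x^{2})\varrho_{3}(x^{3})$ in empty space. The seven classical images survive, accompanied by exponential tails. A single mirror is, statically, the polarizable film of \cite{Keldysh}, and line images of this kind are familiar for a single imperfect plane \cite{Lindell}. What (\ref{main}) adds is that the image densities of perpendicular mirrors multiply.

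Expanding the product in (\ref{energy}) gives one term for each nonempty set $I$ of mirrors. Each mirror in $I$ contributes one derivative of the Coulomb kernel, so that $E_{int}=\sum_{I}E_{I}$ with
\begin{equation}
\label{EI}
E_{I}=(-1)^{|I|}(2|I|-1)!!\ \frac{q^{2}}{8\pi}\int_{0}^{\infty}\prod_{i\in I}\bigl[ds_{i}\,e^{-m_{i}s_{i}}(2R_{i}+s_{i})\bigr]\ \Bigl[\sum_{i\in I}(2R_{i}+s_{i})^{2}\Bigr]^{-|I|-1/2}\ .
\end{equation}
For $I=\{i\}$, one integration by parts yields
\begin{equation}
E_{i}=-\frac{q^{2}}{16\pi R_{i}}\bigl[1-2m_{i}R_{i}\,e^{2m_{i}R_{i}}Ei(1,2m_{i}R_{i})\bigr]\ ,
\end{equation}
with $Ei(1,z)=\int_{z}^{\infty}ds\,e^{-s}/s$, which is the energy found in \cite{BB}. The two-mirror terms are positive and the three-mirror term is negative. When all $m_{i}\to0$ the integrals undo the derivatives, and $E_{I}\to(-1)^{|I|}q^{2}/[16\pi(\sum_{i\in I}R_{i}^{2})^{1/2}]$, as the classical image method requires.

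For the corner of two mirrors with an arbitrary junction, we add the second term of (\ref{main2}) at $p_{0}=0$. With ${\bf R}=(R_{1},R_{2})$ and $\rho=|{\bf R}|$, the exact energy is
\begin{equation}
\label{corner}
E_{int}=E_{1}+E_{2}+E_{12}+E_{\beta}\ ,\qquad E_{\beta}=\frac{q^{2}}{2\pi}\int_{0}^{\infty}dp\ T\,\Gamma_{p}({\bf R},0)^{2}\ ,
\end{equation}
where every ingredient is given by (\ref{Gamma0}), (\ref{gamma}) and (\ref{EI}).

The junction term disappears for perfect mirrors at any fixed $\beta$. Label the mirrors so that $m_{2}\leq m_{1}$. Eq.~(\ref{Gamma0}) shows that $\Gamma_{p}({\bf R},0)\leq\gamma$. Dropping the exponential there, and enlarging the region of integration to the part of the quadrant outside the circle of radius $\rho$, also gives $\Gamma_{p}({\bf R},0)\leq m_{1}m_{2}\rho K_{1}(p\rho)/(4p)$. Once $\bar\beta\geq\beta$, the bounds (\ref{bounds}) imply
\begin{equation}
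0\leq T\,\Gamma_{p}({\bf R},0)^{2}\leq\frac{m_{2}}{4}\min\Bigl\{\frac{1}{m_{1}+p}\ ,\ (m_{1}+p)\rho^{2}K_{1}(p\rho)^{2}\Bigr\}\ .
\end{equation}
Using the first bound for $p<1/\rho$ and the second for $p>1/\rho$, we find $E_{\beta}=O(m_{1}|\ln m_{1}\rho|)$ as $m_{1}\to0$. So (\ref{corner}) tends to the energy of the three classical images.

In the opposite limit $m_{1},m_{2}\to\infty$, with $\beta=0$, we have $\Gamma_{p}({\bf R},0)\to K_{0}(p\rho)/2\pi$ from below and $m_{1}m_{2}T\to4p^{2}$. The bounds (\ref{bounds}) allow us to take the limit inside the integral. Since $\int_{0}^{\infty}dz\,z^{2}K_{0}(z)^{2}=\pi^{2}/32$, the non-additive energy of two plain mirrors behaves as
\begin{equation}
\label{far}
E_{int}-E_{1}-E_{2}\sim\frac{q^{2}}{64\pi\,m_{1}m_{2}}\ \frac{\rho^{2}+3R_{1}R_{2}}{\rho^{5}}\ .
\end{equation}
The term $\rho^{2}$ comes from $E_{\beta}$ and the term $3R_{1}R_{2}$ from $E_{12}$, so the junction correction cannot be neglected even for weak mirrors.

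We turn finally to the force. The non-additive terms are repulsive for $\beta\leq\bar\beta$, and one may ask whether they can overcome the attraction of a mirror. Let the first family consist of one mirror at $x^{1}=0$, with parameter $m$, at a distance $R$ from the charge. For matched junctions and any mirrors in the other two families, the static Green function is the single-mirror expression (\ref{g}) with $\sigma$ replaced by the operator $H=(L_{2}+L_{3})^{1/2}$. Let $\delta_{b}$ denote evaluation at the transverse position of the charge, and let $f=e^{-HR}\delta_{b}$, which is normalizable by the bound on $k$ given after (\ref{main}). The part of the energy that depends on $R$ is
\begin{equation}
-\frac{q^{2}}{4}\,\langle f,(m+H)^{-1}f\rangle\ .
\end{equation}
It increases with $R$, so the mirror attracts the charge.

Now let the third family be empty, the second arbitrary, and $0\leq\beta_{j}\leq\bar\beta_{j}$. At fixed $p$ we take $H=(L_{2}+p^{2})^{1/2}$ on $\mathcal H_{2}$, define $f$ as before, and put $N=H(m+H)$. As an operator on $\mathcal H_{2}$, the function $\Gamma_{p}$ between $x^{1}=R$ and $x^{1}=0$ equals $(m/2)N^{-1}e^{-HR}$. Let $C$ be the operator that multiplies the value of a function on the $j$-th mirror by $(1-\beta_{j}/\bar\beta_{j})^{1/2}$ and sets it to zero off the mirrors. Then $\|C\|\leq1$, and $\sum_{j}\Delta_{j}|u({\bf r}_{j})|^{2}=(2p^{2}/m)\|Cu(0,\cdot)\|^{2}$. By (\ref{main2}), the part of the energy that depends on $R$ is $(q^{2}/4\pi)\int_{0}^{\infty}dp\,\mathcal E_{p}$, with
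\begin{equation}
\mathcal E_{p}=-\langle f,(m+H)^{-1}f\rangle+m\langle N^{-1}f,YN^{-1}f\rangle\ ,\qquad Y=p^{2}C(1-p^{2}CN^{-1}C)^{-1}C\ .
\end{equation}
Since $\partial_{R}f=-Hf$,
\begin{equation}
\label{dE}
\frac12\,\partial_{R}\mathcal E_{p}=W-m\,\textrm{Re}\,\langle HN^{-1}f,YN^{-1}f\rangle\ ,\qquad W=\langle f,H(m+H)^{-1}f\rangle\ .
\end{equation}
From $H\geq p$ we get $N\geq p(m+p)$, and therefore
\begin{equation}
\|Y\|\leq\frac{p^{2}(m+p)}{m}\ ,\qquad \|HN^{-1}f\|^{2}<\frac{W}{p(m+p)}\ ,\qquad \|N^{-1}f\|^{2}<\frac{W}{p^{3}(m+p)}\ .
\end{equation}
The last two inequalities are strict because $L_{2}$ has no zero mode. By the Cauchy--Schwarz inequality, the second term in (\ref{dE}) is smaller than $W$ in modulus. Hence $\partial_{R}\mathcal E_{p}>0$ for every $p$, and the force is again attractive.

For the corner the remaining range $\beta>\bar\beta$ is immediate. There $T<0$, while $\Gamma_{p}({\bf R},0)$ is positive and decreases with each $R_{i}$, so $E_{\beta}$ only adds to the attraction of the matched case. Thus, for all $m_{1},m_{2}>0$ and $\beta\geq0$,
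\begin{equation}
F_{i}=-\frac{\partial E_{int}}{\partial R_{i}}<0\ ,\qquad i=1,2\ .
\end{equation}
Sending either distance to infinity, and recalling the signs of $E_{12}$ and $E_{\beta}$, we also obtain for $0\leq\beta\leq\bar\beta$
\begin{equation}
E_{1}+E_{2}<E_{int}<\min(E_{1},E_{2})\ .
\end{equation}
Such a corner binds the charge more strongly than either mirror alone, but less strongly than the sum of the two energies would suggest.

\section{Final remarks}
\label{final}

We have extended the exact solution for a semitransparent plate to mirrors that intersect. With matched junctions, the propagator (\ref{main}) holds for any finite number of mirrors normal to the three axes, with independent positions and transparencies. For two families, Eq.~(\ref{main2}) holds for all junction polarizabilities, and so solves the plain superposition of mirrors in the corner and in the rectangular guide formed by four planes. These propagators gave the exact energy of a point charge, a product rule for its images, and a proof that each mirror of a corner attracts it.

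Two limitations should be stated. For three families with unmatched junctions we have the convergent series (\ref{series}), valid for $0\leq\beta_{j}\leq\bar\beta_{j}$, but no closed form. Moreover, the separation uses complete planes meeting at right angles, so it does not cover half planes or oblique wedges.

Since (\ref{main}) and (\ref{main2}) contain all components of the field at all imaginary frequencies, they also provide the input needed for the Casimir--Polder potential of an atom in a partially reflective corner or cavity. It would be interesting to know how strongly that potential depends on the polarizability of the junctions.

\end{document}
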